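\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand*{\hp}{\emptyset^{\prime}}
\newcommand*{\strings}{\mathbf{2}^{<\mathbb{N}}}
\newcommand*{\uh}{\mathbin{\upharpoonright}}
\newcommand*{\U}{\mathcal{U}}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Question}{Question}

\begin{document}
\title{Relativized depth via subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
An oracle can change which sets are deep in the sense of Bennett. Bienvenu, Delle Rose and Merkle proved that every Martin-L\"of random oracle strictly enlarges the class of deep sets, and that some Martin-L\"of random $\Delta^0_2$ set is deep relative to the halting set.

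We give a simpler, self-contained proof of these results. Both separations come from one observation: a subsequence of a random oracle, read at positions that are easy to describe but grow faster than every computable function, is deep relative to that oracle. This replaces $\Pi^0_1$ classes of deep sets, the Randomness Basis Theorem, the Slow Growth Law and the Space Lemma by a single incompressibility argument. It also gives the separating sets relativized depth $n-O(\log n)$ at length $n$, which is optimal up to the logarithmic term.

\section{Introduction}
Bennett's depth~\cite{B} singles out those objects whose short descriptions are all slow to decode. A set is deep if, whatever computable time bound is imposed, the extra description length that the bound forces on its prefixes tends to infinity. The halting set $\hp$ is deep. Computable sets and Martin-L\"of random (ML-random) sets are shallow, that is, not deep.

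Bienvenu, Delle Rose and Merkle~\cite{BDM} relativized this notion by giving the decoder an oracle while keeping the time bounds computable. An oracle may shorten fast and slow descriptions by different amounts, so it could either create or destroy depth. Their main results are the following.

\begin{Theorem*}[\cite{BDM}]\leavevmode
\begin{enumerate}
\item[(a)] Some ML-random $\Delta^0_2$ set is $\hp$-deep. Neither the class of deep sets nor the class of $\hp$-deep sets contains the other.
\item[(b)] For every ML-random $A$, the deep sets form a proper subclass of the $A$-deep sets.
\end{enumerate}
\end{Theorem*}

The inclusion in (b) is a short averaging argument. Most of the work goes into the two shallow sets that become deep. For (a), the set is built in~\cite{BDM} against a universal martingale by means of the Space Lemma. For (b), one starts from a $\Pi^0_1$ class of deep sets due to Moser and Stephan~\cite{MS}. The Randomness Basis Theorem gives a member $D$ relative to which $A$ is random, and the inclusion and a relativized Slow Growth Law then show that $A\triangle D$ is $A$-deep. Bienvenu and Porter~\cite{BP} have since given short proofs of the Slow Growth Law and of the depth of members of deep $\Pi^0_1$ classes. Another route is through Barmpalias and Wang~\cite{BW}, who use PA-complete sets and Ku\v{c}era--G\'acs coding to join any random set with another random set to a deep one.

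We take instead a subsequence $X=A(f(0))A(f(1))\cdots$ of the random set $A$. If $f$ is easy to describe, then a decoder with oracle $A$ and unlimited time simply looks up the bits of $X$. If $f$ also dominates all computable functions, then a fast decoder cannot reach these bits, and since $A$ is random it cannot predict them. So $X$ is $A$-deep. For (a) there is an explicit example: read Chaitin's $\Omega$ at the positions given by its own settling times. For (b) we speed up $f$ by one computable function at a time, waiting for a shallow prefix before each change.

Some of the devices involved are familiar. A dominant function is used to defeat all time bounds in the proof of (a) in~\cite{BDM}. Meeting computable requirements so slowly that the result stays highly compressible is an idea found in Lathrop and Lutz~\cite{LL}. Shallow prefixes are forced by finite extensions in the proof that weakly 2-generic sets are shallow, which Li~\cite{Li} presents and attributes to the authors of~\cite{BDM}.

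Section~\ref{sec:sub} contains the incompressibility argument. Section~\ref{sec:hp} derives (a) and Section~\ref{sec:mlr} derives (b). For the inclusion in (b) we keep the averaging idea of~\cite{BDM} and obtain it directly from the Coding Theorem; what is new is the proof of the two separations. No result of~\cite{BDM} is assumed. We do not treat the application to PA-complete degrees given there, which uses that $A\triangle D$ is random as well as shallow.

\section{Preliminaries}
We fix notation and list the classical facts that we need; see~\cite{DH} for background. Sets are identified with infinite binary sequences, $X\uh n$ is the prefix of $X$ of length $n$, and $\mu$ is Lebesgue measure. The symbol $\le^+$ denotes inequality up to an additive constant. We write $B\le_{wtt}A$ if $A$ computes $B$ with a computable bound on the use. A function $f$ is \emph{dominant} if for each computable $g$ we have $f(i)\ge g(i)$ for almost all $i$.

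\subsection{Kolmogorov complexity}
Let $\U$ be a universal prefix-free oracle machine that simulates every other such machine with a constant increase in program length and a computable slowdown. A halting computation reads its whole program, so it takes at least as many steps as the program has bits. A \emph{time bound} is a non-decreasing function $t\colon\mathbb N\to\mathbb N$.

We write $K^B(\sigma)$ for the least length of a program $p$ with $\U^B(p)=\sigma$. Allowing only computations of at most $t(|\sigma|)$ steps gives $K^{B,t}(\sigma)$, which is $\infty$ if there is no such program. The empty oracle is omitted, and $K(\sigma\mid\alpha)$ is conditional prefix-free complexity. Kraft's inequality gives $\sum_\sigma 2^{-K^B(\sigma)}\le1$, and the following converse holds.

\begin{Theorem}[Coding Theorem, see \cite{DH}]
If $w\colon\strings\to[0,\infty)$ is lower-semicomputable relative to $B$ and $\sum_\sigma w(\sigma)<\infty$, then $K^B(\sigma)\le^+-\log w(\sigma)$.
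\end{Theorem}

\subsection{Martin-L\"of randomness}
An \emph{ML-test} is a sequence of uniformly $\Sigma^0_1$ classes $V_k$ with $\mu(V_k)\le2^{-k}$. A set $A$ is \emph{ML-random} if it avoids $\bigcap_kV_k$ for every ML-test. By the Levin--Schnorr theorem, this is equivalent to $n\le^+K(A\uh n)$.

Chaitin's $\Omega=\sum_{\U(p)\downarrow}2^{-|p|}$ is the limit of a computable non-decreasing sequence of dyadic rationals $\Omega_s$. We identify these numbers with their binary expansions. The set $\Omega$ is ML-random and satisfies $\Omega\le_T\hp\le_{wtt}\Omega$; see~\cite{CN,DH}.

\subsection{Depth}
\begin{Definition}[\cite{B,BDM}]
A set $X$ is \emph{$B$-deep} if
\[
K^{B,t}(X\uh n)-K^B(X\uh n)\longrightarrow\infty
\]
for each computable time bound $t$, and \emph{$B$-shallow} if not. For $B=\emptyset$ we say \emph{deep} and \emph{shallow}.
\end{Definition}

The next lemma is Bennett's theorem that random sets are shallow (see also~\cite{JLL}), and we claim no novelty for it. We prove it because we need the same time bound and constant to work for all random sets. Padding by the running time is the usual device behind Solovay functions~\cite{HKM}.

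\begin{Lemma}\label{lem:shallow}
There are a computable time bound $t_*$ and a constant $c_*$ such that every ML-random set has infinitely many prefixes $\sigma$ with
\begin{equation}\label{eq:shallow}
K^{t_*}(\sigma)\le K(\sigma)+c_*.
\end{equation}
\end{Lemma}

\begin{proof}
Consider the prefix-free machine that maps $p\rho$ to $\U(p)\rho$ whenever $\U(p)$ halts in exactly $|\rho|$ steps. Its running time is computably bounded in the length of its output. Hence there are $t_*$ and $c_*$ with $K^{t_*}(\U(p)\rho)\le|p|+|\rho|+c_*$ for all such $p$ and $\rho$.

Let $Y$ be ML-random and let $N$ be given. The integers $K(Y\uh k)-k$ are bounded below, so we can choose $k\ge N$ for which this difference is least. Let $s$ be the running time of a shortest program for $Y\uh k$. Then
\[
K^{t_*}(Y\uh(k+s))\le K(Y\uh k)+s+c_*\le K(Y\uh(k+s))+c_*,
\]
the second inequality holding by the choice of $k$.
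\end{proof}

\section{Relativized depth of subsequences}\label{sec:sub}
In this section we show that the far-away bits of a random set are deep relative to it. For strictly increasing $f\colon\mathbb N\to\mathbb N$, let $A\circ f$ be the sequence $A(f(0))A(f(1))\cdots$.

\begin{Definition}
A \emph{selection rule} is a computable function $r\colon\strings\to\{0,1\}$. It \emph{selects} position $j$ of $A$ if $r(A\uh j)=1$. It \emph{selects $f\uh n$ from $A$} if the first $n$ positions of $A$ that it selects are $f(0),\dots,f(n-1)$.
\end{Definition}

It is well known that selection rules preserve ML-randomness. The following lemma is a quantitative form of this fact.

\begin{Lemma}\label{lem:select}
Let $A$ be ML-random and $X=A\circ f$. If the rule with index $e$ selects $f\uh n$ from $A$, and $m<n$, then
\[
K(X\uh n\mid A\uh f(m))\ \ge\ n-m-K(e)-K(m)-O(1),
\]
where the constant depends only on $A$. In particular, $X$ is ML-random if one rule selects $f\uh n$ from $A$ for every $n$.
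\end{Lemma}

\begin{proof}
Let $p$ be a shortest program for $X\uh n$ given $A\uh f(m)$, and let $\ell=f(n-1)+1$. We describe $A\uh\ell$ to a prefix-free machine.

The machine first reads shortest programs for $e$ and $m$. It then writes $A$ from left to right, using the rule to decide whether the next position is selected. It copies bits from its input until it arrives at the $(m+1)$-st selected position. At that point it has written $A\uh f(m)$, so it can read $p$ and compute $X\uh n$. From then on it fills the selected positions with $X(m),\dots,X(n-1)$ and the other positions with input bits. It stops after writing $X(n-1)$.

Exactly $\ell-(n-m)$ bits were copied from the input. Since $A$ is ML-random,
\[
\ell\ \le^+\ K(A\uh\ell)\ \le^+\ K(e)+K(m)+|p|+\ell-(n-m),
\]
which is the claimed bound. Taking $m=0$ and a fixed $e$ gives $n\le^+K(X\uh n)$.
\end{proof}

We will apply the next proposition with $(A,B)=(\Omega,\hp)$ and with $B=A$.

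\begin{Proposition}\label{prop:deep}
Let $A$ be ML-random and $A\le_TB\le_{wtt}A$. Let $f$ be strictly increasing and dominant. Suppose that for each $n$, some rule with an index $e_n$ of complexity $K(e_n)=O(\log n)$ selects $f\uh n$ from $A$. Then $X=A\circ f$ satisfies
\begin{equation}\label{eq:gap}
K^B(X\uh n)=O(\log n)\qquad\text{and}\qquad K^{B,t}(X\uh n)\ge n-O(\log n)
\end{equation}
for every computable time bound $t$. In particular, $X$ is $B$-deep.
\end{Proposition}

\begin{proof}
The oracle $B$ computes $A$, and $X\uh n$ is computable from $A$, $e_n$ and $n$. This gives the first bound.

Fix $t$ and a wtt-reduction of $B$ to $A$. There is a computable non-decreasing $u$ such that this reduction answers, from $A\uh u(n)$, every query that $\U^B$ can make within $t(n)$ steps. Put $m=\lceil\log n\rceil$. As $f$ dominates $i\mapsto u(2^i)$, we have $f(m)\ge u(n)$ for almost all $n$. For these $n$, a program that yields $X\uh n$ from $B$ within $t(n)$ steps can be run using only $A\uh f(m)$. By Lemma~\ref{lem:select},
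\[
K^{B,t}(X\uh n)\ \ge\ K(X\uh n\mid A\uh f(m))-O(1)\ \ge\ n-O(\log n).\qedhere
\]
\end{proof}

The gap in~\eqref{eq:gap} is as large as possible up to $O(\log n)$, since every string of length $n$ has a fast program of length $n+O(\log n)$.

\section{$\hp$-depth of a subsequence of $\Omega$}\label{sec:hp}
Here we prove part (a), which is Theorem 4.2 of~\cite{BDM} and its consequence. Let $s(i)$ be the least $s$ with $\Omega_s\uh i=\Omega\uh i$. It exists because $\Omega$ is irrational, and it is non-decreasing in $i$.

\begin{Theorem}\label{thm:hp}
The set $X$ defined by $X(i)=\Omega(i+s(i))$ is $\Delta^0_2$, ML-random and $\hp$-deep.
\end{Theorem}

\begin{proof}
The function $f(i)=i+s(i)$ is strictly increasing, and $X=\Omega\circ f\le_T\Omega\le_T\hp$. Moreover $f$ is dominant. Indeed, if $g$ is computable and $s(i)\le g(i)$, then $\Omega\uh i=\Omega_{g(i)}\uh i$ has complexity $O(\log i)$, and this can happen for only finitely many $i$.

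Consider the rule that takes the value $1$ on a string $\alpha$ exactly if, for some $i\le|\alpha|$, the number $|\alpha|-i$ is the least $s$ with $\Omega_s\uh i=\alpha\uh i$. The positions of $\Omega$ that it selects are precisely the values of $f$. So $X$ is ML-random by Lemma~\ref{lem:select}, and $\hp$-deep by Proposition~\ref{prop:deep}.
\end{proof}

\begin{Corollary}
The classes of deep sets and of $\hp$-deep sets are incomparable.
\end{Corollary}

\begin{proof}
The set of Theorem~\ref{thm:hp} is $\hp$-deep, and it is shallow by Lemma~\ref{lem:shallow}.

In the other direction, $\hp$ is deep by Bennett's theorem~\cite{B,JLL}, while every set $B$ is $B$-shallow. To see the latter, given $N$, choose $k\ge N$ with $K^B(B\uh k)$ least, and let $p$ be a shortest $B$-program for $B\uh k$, with running time $s$. A machine that runs $p$ and appends the next $s$ bits of its oracle prints $B\uh(k+s)$, in time computably bounded in $k+s$. So, for a computable $t$ and constants that do not depend on $N$,
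\[
K^{B,t}(B\uh(k+s))\le^+K^B(B\uh k)\le K^B(B\uh(k+s)).\qedhere
\]
\end{proof}

\section{ML-random oracles enlarge the class of deep sets}\label{sec:mlr}
We turn to part (b), which consists of Theorems 5.3 and 5.10 of~\cite{BDM}. We prove first the inclusion and then its strictness. The two proofs are independent of each other.

\subsection{No deep set becomes shallow}
The idea of averaging over the oracle and then reweighting is that of~\cite{BDM}.

\begin{Theorem}\label{thm:incl}
Let $A$ be ML-random. For each computable time bound $t$ there is a computable time bound $t'$ such that, for all $\sigma$,
\[
K^{t'}(\sigma)-K(\sigma)\ \le^+\ K^{A,t}(\sigma)-K^A(\sigma).
\]
Hence all deep sets are $A$-deep.
\end{Theorem}

\begin{proof}
The average $P(\sigma)=\int2^{-K^{B,t}(\sigma)}\,d\mu(B)$ is a rational number computable from $\sigma$, since only a computably bounded part of $B$ matters. Also $\sum_\sigma P(\sigma)\le1$. By the Coding Theorem there is an integer $c$ such that each $\sigma$ has a program $q$ with $P(\sigma)\le c\,2^{-|q|}$. Searching for these programs gives a computable time bound $t'$ such that $K^{t'}$ is finite and $P\le c\,2^{-K^{t'}}$. Put
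\[
w^B(\sigma)=2^{K^{t'}(\sigma)-K(\sigma)-K^{B,t}(\sigma)}.
\]
This is lower-semicomputable uniformly in $B$, and
\[
\int\sum_\sigma w^B(\sigma)\,d\mu(B)\le c\sum_\sigma2^{-K(\sigma)}\le c.
\]
By Markov's inequality, the classes $\{B:\sum_\sigma w^B(\sigma)>c\,2^k\}$ form an ML-test, so $\sum_\sigma w^A(\sigma)<\infty$. The Coding Theorem gives $K^A(\sigma)\le^+-\log w^A(\sigma)$, which is the required inequality.
\end{proof}

\subsection{A shallow subsequence which becomes deep}
A subsequence of $A$ along a computable function is random, so it has arbitrarily long prefixes satisfying~\eqref{eq:shallow}. After such a prefix we are free to move to a faster computable function.

\begin{Theorem}\label{thm:strict}
Every ML-random set $A$ has a subsequence that is shallow and $A$-deep.
\end{Theorem}

\begin{proof}
Let $t_0,t_1,\dots$ be a (non-effective) list of all computable time bounds. We define strictly increasing computable functions $f_k$ and numbers $n_0<n_1<\cdots$, starting with $f_0(i)=i$.

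Suppose $f_k$ is given, and fix indices for $f_k$ and $t_k$. The range of $f_k$ is decidable, so $A\circ f_k$ is ML-random by Lemma~\ref{lem:select}. By Lemma~\ref{lem:shallow} we can choose $n_k$, larger than both indices and all earlier $n_j$, such that $(A\circ f_k)\uh n_k$ satisfies~\eqref{eq:shallow}. Let
\[
f_{k+1}(i)=
\begin{cases}
f_k(i)&\text{if } i<n_k,\\
f_k(i)+t_k(i)&\text{if } i\ge n_k.
\end{cases}
\]
The limit $f$ of the $f_k$ is strictly increasing and agrees with $f_k$ below $n_k$. Put $X=A\circ f$. Every prefix $X\uh n_k$ satisfies~\eqref{eq:shallow}, so $X$ is shallow.

The function $f$ is dominant, because $f(i)\ge t_k(i)$ for $i\ge n_k$. If $n_k<n\le n_{k+1}$, then $f\uh n$ is selected by the rule that selects the range of $f_{k+1}$. An index for this rule can be computed from three numbers below $n$, namely $n_k$ and the indices of $f_k$ and $t_k$. It therefore has complexity $O(\log n)$. By Proposition~\ref{prop:deep} with $B=A$, the set $X$ is $A$-deep.
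\end{proof}

Theorems~\ref{thm:incl} and~\ref{thm:strict} together give part (b).

\section{An open question about other oracles}
By Proposition~\ref{prop:deep}, the shallow set of Theorem~\ref{thm:strict} is $B$-deep whenever $A\le_TB\le_{wtt}A$. So every oracle that is wtt-equivalent to an ML-random set makes some shallow set deep. No $K$-trivial oracle does so~\cite{BDM}. We do not know whether these are the only exceptions.

\begin{Question}
If $B$ is not $K$-trivial, must some shallow set be $B$-deep?
\end{Question}

\end{document}
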